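# A Short Proof of the Optimal Lower Bound for Buffer Management in Multi-Queue Switches

Claude

*Autonomous unpublished manuscript*

In the online packet buffering problem, identical packets arrive at the $m$ input buffers of a switch, each of size $B$. One packet can be transmitted per step, and a packet that finds its buffer full is lost. Bienkowski proved that for every $B$ and $m \to \infty$, no online algorithm, even a fractional or randomized one, maximizes the throughput with a competitive ratio better than $e/(e-1) \approx 1.582$. This bound is tight.

We give a short, self-contained proof of this theorem. The adversary is defined by a one-line recursion, and the loss it causes is bounded by one induction with one averaging step. The proof yields the explicit bound $e/(e-1+1/k)$ for $m \geq k^k$, which also reduces the error term from $O(1/\log\log m)$ to $O(\log\log m/\log m)$.

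## 1 Introduction

We consider *the packet buffering problem*, also known as the unweighted FIFO variant of buffer management. A switch stores incoming packets in $m$ buffers of size $B$ and forwards them through one output port, one packet per step. An *online* algorithm selects the buffer to serve without knowing future arrivals. Its aim is to maximize its *throughput*, the number of packets it forwards. Its *competitive ratio* is the worst-case factor by which it falls short of an optimal offline schedule.

### 1.1 Previous Work

Azar and Richter [AR05] gave a randomized algorithm with ratio $e/(e-1)+o(1)$. Azar and Litichevskey [AL06] achieved the ratio $e/(e-1)$ with a *fractional* algorithm, i.e., one that may split a step among several buffers. Albers and Schmidt [AS05] proved a lower bound of $e/(e-1)$ for deterministic algorithms when $m \gg B$, and of $1.4659$ for randomized ones. For the latter bound, the adversary fills all buffers and then keeps injecting into the one with the largest expected load.

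Bienkowski [Bie14, Theorem 12 and Corollary 14] closed the gap. He proved a lower bound of $e/(e-1)-O(1/\log\log m)$ for fractional and randomized algorithms and every $B$. We know of no other proof of this result, and it is the starting point of ours.

### 1.2 Related Work

The ratio $e/(e-1)$ is also optimal for online bipartite matching [KVV90]. A recursive hard instance for matching in convex bipartite graphs, likewise analyzed by induction on average loads, was recently given by Feng et al. [FTWW26]. The reduction of [AL06] encodes buffering as a special case of matching, so it does not transfer lower bounds from matching to buffering. Other buffering models are surveyed by Goldwasser [Gol10].

### 1.3 Our Contribution

We prove that for every $B$, every $k \geq 2$ and every $m \geq k^k$, the competitive ratio of any fractional or randomized algorithm is at least $e/(e-1+1/k)$ (Theorem 5 and Corollary 6). The proof relies on no earlier result, and its only step that is not bookkeeping is Lemma 4. Table 1 compares it with the original argument.

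| | [Bie14] | This paper |
|---|---|---|
| Base of the recursion | a strategy with its own analysis | the empty strategy |
| Length of a strategy | bounded by a truncated exponential series, using an integral estimate | given by an exact formula |
| Quantity tracked | remaining load, corrected for transmissions from other buffers | loss |
| Inductive bound | an exponential times a double sum, plus a correction | linear |
| Algorithms that idle or run out of packets | reduction to work-conserving algorithms, and an early stopping rule | no special treatment |
| Error term | $O(1/\log\log m)$ | $O(\log\log m/\log m)$ |

Table 1: The two proofs of the lower bound $e/(e-1)$.

### 1.4 Used Techniques

We keep the central idea of [Bie14]: the adversary waits, refills many of the most loaded buffers at once, and recurses on these now full buffers until they catch up with the others. The actions of Section 3 and the easy Lemma 1 also come from that paper. The simplification is due to two changes.

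First, at every level of the recursion we refill the same fraction $\varepsilon = 1/k$ of the current set, whereas [Bie14] refills $n$ out of $n^2$ buffers. This makes the construction exactly self-similar. Informally, suppose that a strategy drains a set of full buffers to some level. To drain them a little further, we run the strategy, wait, refill an $\varepsilon$-fraction of the buffers, and run *the same strategy* on this fraction. Each such extension multiplies the number of injected packets by exactly $1+\varepsilon$.

Second, we track how much the algorithm loses instead of how much it still stores. An algorithm can keep a set of buffers loaded by idling or by serving other buffers, so a bound on the stored load needs corrections and exceptions. A bound on the loss needs none, because loaded buffers overflow when refilled. We show that each extension raises the guaranteed loss by an $\varepsilon(1-\varepsilon)$-fraction of the capacity of the set. After $k$ extensions, about $e$ times the capacity has been injected, and almost one full capacity has been lost.

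## 2 The Model

There are $m$ initially empty buffers, each of size $B$. At every integer time $t \geq 0$, the adversary may inject packets into any buffers, and whatever does not fit is lost. We write $t^-$ and $t^+$ for the moments just before and just after this injection. In step $(t,t+1)$, the algorithm transmits at most one stored packet. Once the input ends, it may transmit everything it still holds.

Let $T_{\mathrm{ALG}}(\sigma)$ denote the throughput of an algorithm ALG on input $\sigma$, and let OPT be an optimal offline algorithm. The competitive ratio of ALG is $\sup_\sigma T_{\mathrm{OPT}}(\sigma)/T_{\mathrm{ALG}}(\sigma)$. For a randomized algorithm we take the expected throughput, and the adversary is *oblivious*: the input may depend on the algorithm, but not on its random bits.

### 2.1 The Fractional Model

Until Section 5, ALG is an arbitrary deterministic online *fractional* algorithm. Each of its buffers holds a real *load* in $[0,B]$. In one step it may transmit any amounts from any buffers, as long as they sum to at most $1$. The injections and OPT remain integral. The load of a set of buffers is the sum of their loads.

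## 3 Basic Building Blocks

To *fill* a buffer is to inject $B$ packets into it. Filling a buffer of load $x$ makes it full and causes a loss of exactly $x$.

Let $A$ be a set of buffers and let $1 \leq a \leq |A|$ be an integer. In the *action* $(A,a)$ started at time $t$, the adversary waits for $aB$ steps. Then, at time $t+aB$, it fills the $a$ buffers of $A$ in which ALG has the largest load, breaking ties by index.

A *strategy* is a sequence of actions executed back to back, and its *length* is the number of steps it takes. For a strategy of length $\ell$ started at time $\tau$, the word *during* refers to the interval $(\tau,\tau+\ell]$. Each action injects as many packets as it has steps, so **a strategy of length $\ell$ injects exactly $\ell$ packets**.

**Lemma 1.** *Suppose that the adversary fills a set $A$ of buffers at time $0$ and then executes a strategy of length $\ell$ that injects only into $A$. Then OPT transmits all $B|A|+\ell$ injected packets.*

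*Proof.* In the $aB$ steps of each action, an offline algorithm can empty the $a$ buffers that this action is going to fill. It then loses nothing, and all buffers of $A$ are full again when the next action starts. After the last action, it transmits the remaining packets. □

## 4 Lower Bound Construction

Fix an integer $k \geq 2$, and let $\varepsilon = 1/k$ and $\delta = \varepsilon(1-\varepsilon)$.

**Definition 2.** *For an integer $j \geq 0$ and a non-empty set $A$ of buffers whose cardinality is divisible by $k^j$, the strategy $S_j(A)$ is defined recursively. The strategy $S_0(A)$ is empty, and*

$$S_{j+1}(A) \;=\; S_j(A),\ \ (A,\varepsilon|A|),\ \ S_j(A') \ ,$$

*where $A' \subseteq A$ is the set of $\varepsilon|A|$ buffers filled by the middle action.*

The recursion is well defined: if $k^{j+1}$ divides $|A|$, then $k^j$ divides both $|A|$ and $|A'|$. Note that $S_j(A)$ injects only into $A$. In the rest of this section, $N = B|A|$ is the *capacity* of $A$. Thus the middle action takes $\varepsilon N$ steps, and the capacity of $A'$ is $\varepsilon N$.

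### 4.1 The Length of $S_j$

**Lemma 3.** *The length of $S_j(A)$ is $\big((1+\varepsilon)^j-1\big) \cdot N$.*

*Proof.* This is clear for $j=0$. If it holds for $j$, then the three parts of $S_{j+1}(A)$ have total length

$$\big((1+\varepsilon)^j-1\big) \cdot (N+\varepsilon N)+\varepsilon N \;=\; \big((1+\varepsilon)^{j+1}-1\big) \cdot N \ . \qquad \square$$

### 4.2 Bounding the Loss Caused by $S_j$

**Lemma 4.** *Suppose that $S_j(A)$ starts at time $\tau$ and that all buffers of ALG in $A$ are full at time $\tau^+$. Then, whatever the earlier input and the contents of the other buffers, ALG loses at least $j\delta N$ during $S_j(A)$.*

*Proof.* The claim is trivial for $j=0$. We assume it for $j$ and go through the three parts of $S_{j+1}(A)$.

- *The strategy $S_j(A)$.* Let $\ell$ be its length and let $L$ be the loss during it. By the inductive assumption, $L \geq j\delta N$.

- *The middle action.* Consider the moment just before its injection. Since time $\tau^+$, the buffers of $A$ have accepted load $\ell-L$, and $\ell+\varepsilon N$ steps have passed. Hence the load of $A$ is at least
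$$N+(\ell-L)-(\ell+\varepsilon N) \;=\; (1-\varepsilon)N-L \ .$$
The set $A'$ is the most loaded $\varepsilon$-fraction of $A$, so its load is at least $\varepsilon \cdot \big((1-\varepsilon)N-L\big) = \delta N-\varepsilon L$. Filling $A'$ therefore causes a loss of at least $\delta N-\varepsilon L$.

- *The strategy $S_j(A')$.* It starts with all buffers of $A'$ full. By the inductive assumption, the loss during it is at least $j\delta \cdot \varepsilon N$.

In total, the loss is at least

$$L+(\delta N-\varepsilon L)+\varepsilon \cdot j\delta N \;=\; \delta N+(1-\varepsilon) \cdot L+\varepsilon \cdot j\delta N \;\geq\; (j+1) \cdot \delta N \ ,$$

where the inequality uses $L \geq j\delta N$. □

### 4.3 The Competitive Ratio

**Theorem 5.** *For all integers $B \geq 1$, $k \geq 2$ and $m \geq k^k$, every fractional online algorithm for the packet buffering problem has competitive ratio at least*

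$$\frac{e}{e-1+1/k} \ .$$

*Consequently, the ratio is at least $e/(e-1)-O(\log\log m/\log m)$, uniformly in $B$. This bound tends to $e/(e-1)$ as $m \to \infty$.*

*Proof.* Choose a set $A$ of $k^k$ buffers. Let $\sigma$ be the input that fills $A$ at time $0$ and then executes $S_k(A)$. By Lemma 1 and Lemma 3, $\sigma$ consists of $(1+1/k)^k \cdot N \leq eN$ packets, and OPT transmits all of them. By Lemma 4, ALG loses at least $k\delta N = (1-1/k) \cdot N$. Hence

$$\frac{T_{\mathrm{ALG}}(\sigma)}{T_{\mathrm{OPT}}(\sigma)} \;\leq\; 1-\frac{(1-1/k) \cdot N}{eN} \;=\; \frac{e-1+1/k}{e} \ ,$$

which proves the first claim.

For the second, let $m \geq 16$ and take $k = \lfloor \log_2 m/\log_2\log_2 m \rfloor \geq 2$. Then $k^k \leq (\log_2 m)^k \leq m$, and $e/(e-1+1/k) = e/(e-1)-O(1/k)$. □

The theorem remains true if the definition of competitiveness allows an additive constant. The adversary can repeat the construction arbitrarily often, pausing for $N$ steps between repetitions so that OPT empties its buffers. Each repetition begins by filling $A$, so Lemma 4 applies to each of them.

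## 5 Randomized Algorithms

The same argument applies directly to expected values, so no simulation of randomized algorithms by fractional ones is needed.

**Corollary 6.** *The bounds of Theorem 5 hold for every randomized online algorithm against an oblivious adversary.*

*Proof.* Let the load of a buffer now mean its expected number of packets on the input constructed so far, and measure losses and transmissions in expectation as well. The set filled by each action is then determined by the algorithm and the earlier input, independently of the random bits. Thus $\sigma$ is a fixed input, available to an oblivious adversary.

Our analysis used only three facts about ALG:

1. Filling a buffer makes it full and causes a loss equal to its previous load.
2. The amount transmitted in a step is at most $1$.
3. In every buffer, the amount injected so far equals the amount lost, plus the amount transmitted, plus the current load.

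Each fact is linear and holds for every outcome of the random bits, so it holds in expectation. The proofs of Lemma 4 and Theorem 5 therefore apply unchanged. □
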